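\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert#1\bigr\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}
\newcommand{\Rdb}{\mathbb{R}}
\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Almost uniform convergence of ergodic averages]{Almost uniform convergence of ergodic averages on non-commutative $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a semifinite von Neumann algebra, let $2<p<\infty$ and let $T$ be a positive contraction on $L^p(M)$. No action of $T$ on $M$ or on $L^1(M)$ is assumed. We prove that the Ces\`aro averages of $T$ satisfy the one-sided maximal inequality, and converge almost uniformly, if either $T$ is $2$-positive or $p\geq 3$. In these cases, this extends the one-sided ergodic theorem of Junge and Xu beyond Dunford--Schwartz operators, and strengthens the recent two-sided non-commutative Akcoglu theorem. The maximal inequality also holds on Haagerup $L^p$-spaces.
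\end{abstract}

\maketitle

\section{Introduction}\label{1}

\noindent Let $\Omega$ be a measure space and let $1<p<\infty$. Akcoglu \cite{Ak} proved that for any positive contraction $T$ on $L^p(\Omega)$, the averages
$$
A_n(T)=\frac1n\sum_{j=0}^{n-1}T^j,\qquad n\geq 1,
$$
satisfy a maximal inequality, so that $A_n(T)x$ converges almost everywhere for every $x\in L^p(\Omega)$. The strength of this theorem is that its hypotheses involve one exponent only.

Over a semifinite von Neumann algebra $(M,\tau)$, almost everywhere convergence splits into two notions. Following Lance \cite{La}, a sequence $(y_n)$ tends to $y$ \emph{almost uniformly} if for every $\varepsilon>0$, there is a projection $e\in M$ with $\tau(1-e)<\varepsilon$ and $\norm{(y_n-y)e}_\infty\to0$. The weaker \emph{bilateral} notion only requires $\norm{e(y_n-y)e}_\infty\to0$. Junge and Xu \cite{JX} studied Dunford--Schwartz operators, that is, positive maps which are contractive on both $M$ and $L^1(M)$. They obtained a two-sided maximal inequality and bilateral convergence for $1<p<\infty$, as well as a one-sided maximal inequality and almost uniform convergence for $p>2$. The distinction matters: Hong and Ricard \cite{HR} showed that almost uniform convergence may fail when $p<2$.

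The passage to contractions acting on a single $L^p(M)$ has been slow, since Akcoglu's dilation has no non-commutative analogue \cite{JLM}. Hong, Ray and Wang \cite{HRW} proved the two-sided inequality for the closed convex hull of positive Lamperti contractions, and one-sided inequalities for Lamperti operators are considered in \cite{Lam}. Very recently, the two-sided inequality was established for all positive contractions \cite{NA}. The aim of the present paper is the one-sided half of the problem which, to our knowledge, was open even for completely positive contractions. The difficulty is easy to locate. Junge and Xu use Kadison's inequality $T(x)^2\leq T(x^2)$ for self-adjoint $x$, and then apply the two-sided inequality on $L^{p/2}(M)$. An operator given only on $L^p(M)$ does not act on that space.

Let $2<p<\infty$. We say that an operator $T$ on $L^p(M)$ satisfies the \emph{column maximal inequality} if there is a constant $C$ such that for every $x\in L^p(M)$, there exists $a\in L^p(M)^+$ with
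\begin{equation}\label{1Col}
\vert A_n(T)x\vert^2\leq a^2\quad\text{for all }n\geq1,
\qquad\text{and}\qquad \norm{a}_p\leq C\norm{x}_p.
\end{equation}
Our main result, Theorem \ref{5Main}, gives (\ref{1Col}) for every $2$-positive contraction and every $p>2$, with $C$ depending only on $p$. It also covers contractions which are the sum of a $2$-positive and a $2$-copositive operator. Theorem \ref{6Main} gives (\ref{1Col}) for every positive contraction when $p\geq3$. In both cases, the averages converge almost uniformly. We do not settle the case of the remaining positive contractions for $2<p<3$, nor almost uniform convergence for $p=2$.

Our starting point is the method of Kriegler, Le Merdy and Zadeh \cite{KLZ} for positive isometric Fourier multipliers. They use the identity $S(ax+xa)=S(a)J(x)+J(x)S(a)$, which follows from Sherman's theorem \cite{Sh} and links a positive onto isometry $S$ of $L^p$ to a map $J$ on the algebra. They then truncate the modular density by its spectral projections, and remove it. Roughly speaking, an isometry can be read on the algebra, no matter on which side the density is placed. We carry this over to contractions. After a similar truncation, $T$ can still be read on the algebra, but the position of the density now matters. Moving the density produces an analytic family of contractions $(T_s)$ with $T_0=T$, and a Kadison type inequality holds when the density lies entirely on one side. The main point is that the module identity survives at the level of ergodic averages: for real $t$, the averages of $T_{it}$ and of $T$ differ by an error which is harmless for (\ref{1Col}).

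Section \ref{2} contains background on maximal norms. In Section \ref{3}, we compare the ergodic averages of two members of an analytic family of contractions. In Section \ref{4}, we construct the densities and the family $(T_s)$. These tools are combined in Section \ref{5} to prove the main result. Section \ref{6} deals with arbitrary positive contractions for $p\geq3$, by a different argument, and with non-tracial $L^p$-spaces.

\section{Non-commutative $L^p$-spaces and maximal norms}\label{2}

\subsection{The spaces $L^p(M)$}
Unless otherwise stated, $M$ is a von Neumann algebra with a normal semifinite faithful trace $\tau$, and we write $L^r=L^r(M,\tau)$. We refer to \cite{PX} for these spaces. The conjugate number of $r$ is denoted by $r'$, and adjoints of operators are taken for the bilinear pairing $\tau(ab)$. Throughout,
$$
2<p<\infty\qquad\text{and}\qquad q=p'.
$$
We freely use the fact that $t\mapsto t^\theta$ is operator monotone for $0<\theta\leq1$.

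By Clarkson's inequalities \cite[Section 5]{PX}, the norms of $L^p$ and of $L^q$ both satisfy
\begin{equation}\label{2Clark}
\Bignorm{\frac{a+b}2}^p+\Bignorm{\frac{a-b}2}^p\leq\max\{\norm{a},\norm{b}\}^p,
\end{equation}
and on $L^p$, the right hand side may be replaced by $\frac12(\norm{a}_p^p+\norm{b}_p^p)$. For $1<r<\infty$, the inequalities of H\"older and Young yield
\begin{equation}\label{2Conv}
\norm{a+y}_r^r\geq\norm{a}_r^r+r\,\tau(a^{r-1}y),\qquad a\in (L^r)^+,\ y=y^*\in L^r.
\end{equation}
Applying (\ref{2Conv}) to $b+\frac12(a-b)$ and using the sharper form of (\ref{2Clark}), we obtain that for positive $a,b\in L^p$,
\begin{equation}\label{2Breg}
D(a,b):=\norm{a}_p^p+(p-1)\norm{b}_p^p-p\,\tau(ab^{p-1})\geq 2^{1-p}\norm{a-b}_p^p.
\end{equation}

A bounded operator $T$ on $L^p$ is \emph{$2$-positive} if $[T(x_{ij})]\geq0$ for every positive $2\times2$ matrix $[x_{ij}]$ with entries in $L^p$. It is \emph{$2$-copositive} if $[T(x_{ji})]\geq0$ for every such matrix.

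\subsection{The column maximal norm}
Let $1<r<\infty$ and let $(z_i)_{i\in I}$ be a countable family of positive elements of $L^r$. Junge's duality theorem (see \cite{Ju} and \cite[Section 2]{JX}) asserts that
\begin{equation}\label{2Dual}
\inf\bigl\{\norm{a}_r : a\geq z_i\text{ for all }i\bigr\}=\sup\sum_i\tau(v_iz_i).
\end{equation}
Here the supremum runs over all finitely supported families of positive $v_i\in L^{r'}$ with $\norm{\sum_iv_i}_{r'}\leq1$, and both sides may be infinite.

For a countable family $(y_i)_{i\in I}$ in $L^p$, we set
$$
\norm{(y_i)_{i\in I}}_c=\inf\bigl\{\norm{a}_p : a\in (L^p)^+,\ y_i^*y_i\leq a^2\text{ for all }i\bigr\}.
$$
This is the norm of the space $L^p(M;\ell_\infty^c)$ of \cite{DJ}. By (\ref{2Dual}) with $r=p/2$,
\begin{equation}\label{2DualC}
\norm{(y_i)}_c=\sup\Bigl(\sum_i\tau(v_iy_i^*y_i)\Bigr)^{\frac12},
\qquad\text{over }v_i\geq0,\ \Bignorm{\sum_iv_i}_{\frac{p}{p-2}}\leq1.
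\end{equation}
Thus $\norm{\cdot}_c$ is a supremum of Hilbertian seminorms. In particular it satisfies the triangle inequality, and the norm of a family is the supremum of the norms of its finite subfamilies.

\begin{lemma}\label{2Block}
\begin{itemize}
\item[(1)] If $I=\bigcup_mI_m$, then $\norm{(y_i)_{i\in I}}_c^p\leq\sum_m\norm{(y_i)_{i\in I_m}}_c^p$. In particular, $\norm{(y_i)}_c^p\leq\sum_i\norm{y_i}_p^p$.
\item[(2)] Let $0<\varepsilon\leq1$ and let $y_1,\ldots,y_N\in L^p$ satisfy $\norm{y_n}_p\leq\varepsilon$ and $\norm{y_{n+1}-y_n}_p\leq1/N$. Then $\norm{(y_n)}_c\leq4\varepsilon^{\frac1q}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $a_m$ is a majorant for the subfamily indexed by $I_m$, then $a=(\sum_ma_m^p)^{\frac1p}$ satisfies $a_m^2\leq a^2$, by operator monotonicity. This gives (1).

For (2), let $\ell=\lceil\varepsilon N\rceil$ and split $\{1,\ldots,N\}$ into at most $2/\varepsilon$ intervals with at most $\ell$ elements each. On such an interval, write $y_n$ as the first term plus a sum of increments. The triangle inequality bounds the column norm on this interval by $\varepsilon+(\ell-1)/N\leq2\varepsilon$. Now apply (1).
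\end{proof}

\begin{remark}
A majorant for positive elements $y_n$ gives no control on $\norm{(y_n)}_c$. Let $(\xi_n)_{0\leq n\leq N}$ be an orthonormal basis, let $\delta=N^{-\frac1{2p}}$ and let $y_n=\vert\xi_0+\delta\xi_n\rangle\langle\xi_0+\delta\xi_n\vert$ for $n\geq1$. These matrices have a diagonal majorant of Schatten $p$-norm at most $4$. However if $y_n^2\leq a^2$ for all $n$, then $\norm{a}_p^p\geq\sum_n\norm{a\xi_n}^p\geq N^{\frac12}$.
\end{remark}

\subsection{The two-sided maximal inequality}
We will need the following theorem of \cite{NA}. To keep the paper self-contained, we include a short proof, modelled on Garsia's convexity argument for martingales \cite{Gar}.

\begin{theorem}\label{2Ak}
Let $1<r<\infty$. There is a constant $K_r$, depending only on $r$, such that for any positive contraction $Q$ on $L^r$ and any positive $x\in L^r$, there exists $a\in L^r$ with $A_n(Q)x\leq a$ for all $n\geq1$ and $\norm{a}_r\leq K_r\norm{x}_r$.
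\end{theorem}

\begin{proof}
Let $\rho=r'$. We first claim that if $u_0\geq\cdots\geq u_N\geq0$ in $L^\rho$ and $\norm{u_0}_\rho\leq1$, then the $u_j^{\rho-1}$ have a common majorant in $L^r$, of norm at most a constant $c_\rho$.

Suppose that $\rho$ is an integer. Let $g_0,\ldots,g_N\geq0$ with $\norm{\sum_jg_j}_\rho\leq1$, and set $G_j=\sum_{i>j}g_i$. The map $b\mapsto(u_j+bG_j)^{\rho-1}$ is a polynomial of degree less than $\rho$, with positive values for $b\geq0$. Its $\rho$-th finite difference vanishes, hence
$$
u_j^{\rho-1}\leq2^\rho\sum_{b=1}^\rho(u_j+bG_j)^{\rho-1}.
$$
Set $u_{-1}=u_0$. Since $0\leq u_j+bG_j+bg_j\leq u_{j-1}+bG_{j-1}$, (\ref{2Conv}) gives
$$
\rho b\,\tau\bigl(g_j(u_j+bG_j)^{\rho-1}\bigr)\leq\norm{u_{j-1}+bG_{j-1}}_\rho^\rho-\norm{u_j+bG_j}_\rho^\rho.
$$
The sum over $j$ is at most $(1+b)^\rho$. This bounds $\sum_j\tau(g_ju_j^{\rho-1})$, and the claim follows from (\ref{2Dual}). For general $\rho$, let $n=\lceil\rho\rceil$ and apply the integer case to the decreasing sequence $v_j=u_j^{\rho/n}$ of $L^n$. We obtain $v_j^{n-1}\leq a$ with $\norm{a}_{n'}\leq c_n$. With $\theta=n'/r\leq1$, we have $u_j^{\rho-1}=(v_j^{n-1})^\theta\leq a^\theta$ and $\norm{a^\theta}_r\leq c_n^\theta$. This proves the claim.

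Now let $w_1,\ldots,w_N\in (L^\rho)^+$ and, for $j\geq0$, set
$$
g_j=\sum_{n>j}\frac{w_n}n\qquad\text{and}\qquad u_j=\sum_{i\geq0}(Q^*)^ig_{j+i}.
$$
Both sequences decrease and vanish for $j\geq N$. Moreover $\sum_jg_j=\sum_nw_n$ and $u_0=\sum_nA_n(Q)^*w_n$. Since $u_j-g_j=Q^*u_{j+1}$, (\ref{2Conv}) yields $\norm{u_j}_\rho^\rho-\norm{u_{j+1}}_\rho^\rho\leq\rho\,\tau(g_ju_j^{\rho-1})$. Summing and using the claim, we get $\norm{u_0}_\rho\leq\rho c_\rho\norm{\sum_nw_n}_\rho$. By (\ref{2Dual}), this is the desired result.
\end{proof}

\section{Comparison of ergodic averages}\label{3}

In this section, we show that certain differences of averages automatically satisfy a column maximal inequality. Positivity plays no role here. For any contraction $V$ on a Banach space and any $n,\ell\geq1$, we have $\norm{(I-V^j)A_n(V)}\leq2j/n$ for all $j\geq0$, and hence
\begin{equation}\label{3Elem}
\bignorm{(I-A_\ell(V))A_n(V)}\leq\frac\ell n.
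\end{equation}
We also have $\norm{A_{n+1}(V)-A_n(V)}\leq2/n$. We let $I_m=\{n : 2^m\leq n<2^{m+1}\}$ for $m\geq0$.

The next statement is an almost orthogonality principle in the spirit of \cite{JKRW}. The use of uniform convexity along dyadic averages is classical, see e.g. \cite{AR}.

\begin{proposition}\label{3AO}
Let $T$ be a contraction on $L^p$, let $K>0$ and let $(G_n)_{n\geq1}$ be bounded operators on $L^p$. Assume that $\norm{G_{n+1}-G_n}\leq K/n$ whenever $n$ and $n+1$ lie in the same $I_m$, and that for all $n,\ell\geq1$,
\begin{equation}\label{3Hyp}
\norm{G_nA_\ell(T)}\leq K\Bigl(\frac n\ell\Bigr)^{\frac1p}
\qquad\text{and}\qquad
\norm{G_n(I-A_\ell(T))}\leq K\Bigl(\frac\ell n\Bigr)^{\frac1p}.
\end{equation}
Then $\norm{(G_nx)_{n\geq1}}_c\leq B_pK\norm{x}_p$ for all $x\in L^p$, where $B_p$ depends only on $p$.
\end{proposition}

\begin{proof}
Let $P_k=A_{2^k}(T)$ and $x_k=(P_k-P_{k+1})x$. We have $P_0=I$ and $P_{k+1}=\frac12(I+T^{2^k})P_k$. Applying (\ref{2Clark}) to $P_kx$ and $T^{2^k}P_kx$, we get $\norm{P_{k+1}x}_p^p+\norm{x_k}_p^p\leq\norm{P_kx}_p^p$. Hence
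\begin{equation}\label{3LP}
\sum_{k\geq0}\norm{x_k}_p^p\leq\norm{x}_p^p.
\end{equation}

Consider the polynomial $F(u)=3u^2-2u^3$. It satisfies
$$
F(u)-F(v)=\bigl[2u(1-u)+2v(1-v)+u(1-v)+v(1-u)\bigr](u-v).
$$
Thus $F(P_k)x-F(P_{k+1})x=D_kx_k$, where $D_k$ is a sum of six operators of the form $P_i(I-P_j)=(I-P_j)P_i$, with $i,j\in\{k,k+1\}$. We have $F(P_0)=I$, and $\norm{G_nF(P_k)}\to0$ as $k\to\infty$ by (\ref{3Hyp}). Therefore
$$
G_nx=\sum_{k\geq0}G_nD_kx_k,\qquad n\geq1.
$$

Let $n\in I_m$. Using the first half of (\ref{3Hyp}) if $k\geq m$, and the second half if $k<m$, we obtain $\norm{G_nD_k}\leq24K\,2^{-\vert m-k\vert/p}$. Further, $\norm{(G_{n+1}-G_n)D_k}\leq12K\,2^{-m}$ if $n+1\in I_m$. By Lemma \ref{2Block}, (2) with $N=2^m$, it follows that
$$
\norm{(G_nx)_{n\in I_m}}_c\leq\sum_{k\geq0}\norm{(G_nD_kx_k)_{n\in I_m}}_c\leq96K\sum_{k\geq0}2^{-\frac{\vert m-k\vert}{pq}}\norm{x_k}_p.
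$$
We conclude by Lemma \ref{2Block}, (1), Young's convolution inequality and (\ref{3LP}).
\end{proof}

A first application concerns the Abel means of a contraction $T$, namely
\begin{equation}\label{3Abel}
R_m=2^{-m}(2^{-m}I+I-T)^{-1},\qquad m\geq0.
\end{equation}
They are infinite convex combinations of the powers of $T$.

\begin{corollary}\label{3AbelCor}
For any contraction $T$ on $L^p$ and any $x\in L^p$,
$$
\norm{(A_n(T)x)_{n\geq1}}_c\leq\norm{(R_mx)_{m\geq0}}_c+4B_p\norm{x}_p.
$$
\end{corollary}

\begin{proof}
Let $G_n=A_n(T)-R_m$ for $n\in I_m$. The identity $I-R_m=2^m(I-T)R_m$ gives $\norm{(I-R_m)A_\ell(T)}\leq2n/\ell$. It also gives $\norm{R_m(I-T)}\leq4/n$, whence $\norm{R_m(I-A_\ell(T))}\leq2\ell/n$. Together with (\ref{3Elem}), we obtain $\norm{G_nA_\ell(T)}\leq3n/\ell$ and $\norm{G_n(I-A_\ell(T))}\leq3\ell/n$. Since $\norm{G_n}\leq2$, Proposition \ref{3AO} applies with $K=4$.
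\end{proof}

We now turn to analytic families on the strip
$$
\Sigma=\bigl\{s\in\Cdb : \vert\re s\vert<\tfrac12\bigr\}.
$$
All members of an analytic family of contractions have the same almost invariant vectors. On Hilbert space, this phenomenon is familiar from the theory of Harnack parts \cite{Fo}.

\begin{lemma}\label{3Harnack}
Let $X$ be either $L^p$ or $L^q$, and let $s\mapsto V_s$ be a holomorphic map on $\Sigma$ whose values are contractions on $X$. For all $t_0,t_1\in\Rdb$ and all $y\in X$ with $\norm{y}\leq1$,
$$
\norm{y-V_{it_1}y}\leq4\bigl(e^{\pi\vert t_1-t_0\vert}\norm{y-V_{it_0}y}\bigr)^{\frac1p}.
$$
\end{lemma}

\begin{proof}
Let $\phi\in X^*$ be a norm one functional with $\phi(y)=\norm{y}$. The function $u(s)=\norm{y}-\re\phi(V_sy)$ is harmonic and non-negative on $\Sigma$, and $u(it_0)\leq\norm{y-V_{it_0}y}$. The map $s\mapsto e^{-i\pi s}$ takes $\Sigma$ conformally onto the right half-plane, and takes $it$ to $e^{\pi t}$. Hence Harnack's inequality gives $u(it_1)\leq e^{\pi\vert t_1-t_0\vert}u(it_0)$.

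Let $z=V_{it_1}y$. Then $\norm{y}-\frac12u(it_1)\leq\norm{\frac12(y+z)}\leq\norm{y}\leq1$. By (\ref{2Clark}),
$$
\Bignorm{\frac{y-z}2}^p\leq\norm{y}^p-\Bignorm{\frac{y+z}2}^p\leq\frac p2\,u(it_1).
$$
Since $(p/2)^{\frac1p}\leq2$, the result follows.
\end{proof}

\begin{proposition}\label{3Compare}
Let $s\mapsto T_s$ be a holomorphic map on $\Sigma$ whose values are contractions on $L^p$. For all $t\in\Rdb$ and $x\in L^p$,
$$
\bignorm{\bigl(A_n(T_{it})x-A_n(T_0)x\bigr)_{n\geq1}}_c\leq5B_p\,e^{\frac{\pi\vert t\vert}p}\norm{x}_p.
$$
\end{proposition}

\begin{proof}
Let $\kappa=e^{\pi\vert t\vert}$. We apply Proposition \ref{3AO} with $T=T_0$, $G_n=A_n(T_{it})-A_n(T_0)$ and $K=5\kappa^{\frac1p}$. We have $\norm{G_{n+1}-G_n}\leq4/n$ and $\norm{G_n}\leq2$. So it remains to check the first half of (\ref{3Hyp}) for $n\leq\ell$, and the second half for $\ell\leq n$.

Assume that $n\leq\ell$ and let $y=A_\ell(T_0)x$, with $\norm{x}_p\leq1$. By (\ref{3Elem}), $\norm{y-A_n(T_0)y}_p\leq n/\ell$. Lemma \ref{3Harnack}, applied to $V_s=A_n(T_s)$, gives $\norm{y-A_n(T_{it})y}_p\leq4(\kappa n/\ell)^{\frac1p}$. Hence $\norm{G_ny}_p\leq K(n/\ell)^{\frac1p}$.

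Assume that $\ell\leq n$ and let $y=A_n(T_{it})^*\xi$, with $\norm{\xi}_q\leq1$. By (\ref{3Elem}), $\norm{y-A_\ell(T_{it})^*y}_q\leq\ell/n$. We now apply Lemma \ref{3Harnack} on $L^q$ to $V_s=A_\ell(T_s)^*$, with $t_0=t$ and $t_1=0$. We obtain $\norm{y-A_\ell(T_0)^*y}_q\leq4(\kappa\ell/n)^{\frac1p}$. By duality,
$$
\bignorm{A_n(T_{it})(I-A_\ell(T_0))}\leq4(\kappa\ell/n)^{\frac1p}.
$$
Since $\norm{A_n(T_0)(I-A_\ell(T_0))}\leq\ell/n$, the second half of (\ref{3Hyp}) follows.
\end{proof}

\section{Extension properties}\label{4}

In this section, we attach two densities to a positive contraction of $L^p$, and use them to read this operator on the algebra. The following definition is a truncated form of the test functions in the classical Schur test, see \cite{Gag} and \cite{Ak}.

\begin{definition}\label{4Pair}
Let $S$ be a positive operator on $L^p$. Let $h,k\in M^+$ have supports $e,f$ of finite trace, and be invertible in $eMe$ and $fMf$, respectively. We say that $(h,k)$ is a Schur pair for $S$ if
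$$
S(y)=fS(eye)f\ \text{ for all }y\in L^p,\qquad S(h)\leq k\qquad\text{and}\qquad S^*(k^{p-1})\leq h^{p-1}.
$$
\end{definition}

In this situation, the powers $h^z$ and $k^z$ are computed in $eMe$ and $fMf$. They are entire $M$-valued functions of $z$, bounded on vertical strips.

We first show that operators with a Schur pair are plentiful. As no compactness is available, we adapt the proof of the Borwein--Preiss variational principle \cite{BP}. We perturb by the function $D$ of (\ref{2Breg}), which keeps the perturbation of the correct sign.

\begin{lemma}\label{4Var}
Let $T$ be a positive operator on $L^p$ with $\norm{T}<1$ and let $g_0\in (L^q)^+$. There exists $h\in (L^p)^+$ such that $T^*\bigl((Th)^{p-1}\bigr)+g_0\leq h^{p-1}$.
\end{lemma}

\begin{proof}
Fix $\mu>0$ with $\norm{T}^p<1-\mu$, and let $\mu_n=2^{-n}\mu$ for $n\geq1$. The function
$$
F_0(y)=\norm{Ty}_p^p+p\,\tau(g_0y)-(1-\mu)\norm{y}_p^p
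$$
is continuous and bounded above on $(L^p)^+$. Starting from $h_0=0$, choose inductively $h_n\in (L^p)^+$ such that
$$
F_{n-1}(h_n)\geq\sup F_{n-1}-4^{-n}\qquad\text{and}\qquad F_{n-1}(h_n)\geq F_{n-1}(h_{n-1}),
$$
and set $F_n=F_{n-1}-\mu_nD(\,\cdot\,,h_n)$. The functions $F_n$ decrease, whereas the numbers $F_n(h_n)=F_{n-1}(h_n)$ increase. Hence for $m\geq n$,
\begin{equation}\label{4Almost}
F_n(h_m)\geq F_m(h_m)\geq F_n(h_n)\geq\sup F_{n-1}-4^{-n}.
\end{equation}
This implies $\mu_nD(h_m,h_n)=F_{n-1}(h_m)-F_n(h_m)\leq4^{-n}$. By (\ref{2Breg}), $(h_n)$ converges to some $h\in (L^p)^+$.

Let $F=\lim_nF_n$. Letting $m\to\infty$ in (\ref{4Almost}), we get $F_n(h)\geq\sup F-4^{-n}$, so $h$ maximizes $F$. Up to an additive constant,
$$
F(y)=\norm{Ty}_p^p+p\,\tau(gy)-\norm{y}_p^p,\qquad\text{where }\ g=g_0+\sum_{n\geq1}\mu_nh_n^{p-1}\geq g_0.
$$
For any $w\in (L^p)^+$, the right derivative of $t\mapsto F(h+tw)$ at $0$ is non-positive. This reads $\tau\bigl([T^*((Th)^{p-1})+g-h^{p-1}]w\bigr)\leq0$, and the result follows.
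\end{proof}

We now truncate the densities by their spectral projections, as is done for the modular function in the proof of the main theorem of \cite{KLZ}.

\begin{proposition}\label{4Approx}
Let $T$ be a positive contraction on $L^p$, let $x\in L^p$, $N\geq1$ and $\varepsilon>0$. There exist $0<c<1$ and projections $e,f\in M$ such that the operator $S(y)=c\,fT(eye)f$ has a Schur pair, and $\norm{S^jx-T^jx}_p\leq\varepsilon$ for $0\leq j\leq N$.
\end{proposition}

\begin{proof}
Replacing $T$ by $cT$ with $c$ close to $1$, we may assume that $\norm{T}<1$, and omit the factor $c$. Apply Lemma \ref{4Var} with
$$
g_0=\sum_{j=0}^N\bigl(\vert T^jx\vert^{p-1}+\vert(T^jx)^*\vert^{p-1}\bigr),
$$
and let $k=Th$. Let $e_n$ and $f_n$ be the spectral projections of $h$ and $k$ for the interval $[1/n,n]$. They have finite trace and increase to the supports $e_\infty$ and $f_\infty$ of $h$ and $k$. Set $S_n(y)=f_nT(e_nye_n)f_n$. Then
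$$
S_n(he_n)\leq f_nT(h)f_n=kf_n\quad\text{and}\quad S_n^*(k^{p-1}f_n)\leq e_nT^*(k^{p-1})e_n\leq h^{p-1}e_n.
$$
So $(he_n,kf_n)$ is a Schur pair for $S_n$.

If $y\in e_nMe_n$ is positive, then $Ty$ is dominated by a multiple of $k$. By density, $T$ maps $e_\infty L^pe_\infty$ into $f_\infty L^pf_\infty$. Hence $S_ny\to Ty$ for all $y\in e_\infty L^pe_\infty$. Since $h^{p-1}\geq g_0$, this corner contains $x,Tx,\ldots,T^Nx$. The $S_n$ are contractions, so by induction on $j$, we have $S_n^jx\to T^jx$ for $0\leq j\leq N$.
\end{proof}

Until the end of this section, $S$ is a positive operator on $L^p$ with a Schur pair $(h,k)$. For $y\in M$, we define
$$
\Phi(y)=k^{-\frac12}S\bigl(h^{\frac12}yh^{\frac12}\bigr)k^{-\frac12},
\qquad
\Psi(y)=h^{-\frac{p-1}2}S^*\bigl(k^{\frac{p-1}2}yk^{\frac{p-1}2}\bigr)h^{-\frac{p-1}2}.
$$
These maps are positive, with $\Phi(1)\leq f$ and $\Psi(1)\leq e$. Hence they are contractions from $M$ into $M$. The map $\Phi$ plays the role of the Jordan map attached to an isometry. For $z\in\Cdb$, we further define $U_z\colon M\to fMf$ by
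$$
U_z(y)=k^{\gamma}S\bigl(h^{-\gamma}yh^{-\gamma}\bigr)k^{\gamma},\qquad\text{where }\ \gamma=\frac{pz-1}2.
$$
The next lemma is a special case of the Haagerup--Junge--Xu extension theorem \cite[Theorem 5.1]{HJX}. Because of the truncation, it has a direct proof.

\begin{lemma}\label{4Ext}
For any $1<r<\infty$, the restriction of $U_{1/r}$ to $M\cap L^r$ extends to a positive contraction on $L^r$. In particular, $S$ is a contraction.
\end{lemma}

\begin{proof}
Positivity is clear. By density, it suffices to prove that $\vert\tau(U_{1/r}(a)b)\vert\leq1$ whenever $a\in eMe$ and $b\in fMf$ satisfy $\norm{a}_r=\norm{b}_{r'}=1$, and $\vert a\vert$, $\vert b\vert$ have finite spectrum. Let $a=u\vert a\vert$ and $b=v\vert b\vert$ be their polar decompositions, and set
$$
a_z=u\vert a\vert^{rz},\qquad b_z=v\vert b\vert^{r'(1-z)},\qquad F(z)=\tau\bigl(U_z(a_z)b_z\bigr).
$$
The function $F$ is entire and bounded on vertical strips. With $\eta=pt/2$, we have
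\begin{align*}
F(it)&=\tau\bigl(k^{i\eta}\Phi(h^{-i\eta}a_{it}h^{-i\eta})k^{i\eta}\,b_{it}\bigr),\\
F(1+it)&=\tau\bigl(a_{1+it}\,h^{-i\eta}\Psi(k^{i\eta}b_{1+it}k^{i\eta})h^{-i\eta}\bigr).
\end{align*}
Both have modulus at most $1$, since $\norm{a_{it}}_\infty$, $\norm{b_{it}}_1$, $\norm{a_{1+it}}_1$ and $\norm{b_{1+it}}_\infty$ are at most $1$. By the three lines theorem, $\vert F(1/r)\vert\leq1$. Finally, $U_{1/p}=S$ on $M\cap L^p$.
\end{proof}

We now move the densities from one side to the other. For $s\in\Cdb$, define
$$
S_s(y)=k^{s}S\bigl(h^{-s}yh^{s}\bigr)k^{-s},\qquad y\in L^p.
$$
This is an entire family of bounded operators on $L^p$, bounded on vertical strips, with $S_0=S$.

\begin{proposition}\label{4Twist}
Assume that $S$ is $2$-positive.
\begin{itemize}
\item[(1)] For any $t\in\Rdb$, there is a positive contraction $Q_t$ on $L^{p/2}$ such that
$$
\bigl\vert S_{-\frac12+it}(y)\bigr\vert^2\leq Q_t(\vert y\vert^2),\qquad y\in L^p.
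$$
\item[(2)] $S_s$ is a contraction on $L^p$ whenever $\vert\re s\vert\leq\frac12$.
\end{itemize}
\end{proposition}

\begin{proof}
The map $\Phi$ is $2$-positive and $\Phi(1)\leq1$, hence $\Phi(a)^*\Phi(a)\leq\Phi(a^*a)$ for all $a\in M$, by Choi's inequality \cite{Ch}. For $y\in M\cap L^p$, we have $S_{-1/2}(y)=\Phi(yh^{-1})k$. Therefore
$$
\vert S_{-1/2}(y)\vert^2\leq k\,\Phi(h^{-1}y^*yh^{-1})\,k=U_{2/p}(y^*y).
$$
By Lemma \ref{4Ext} and continuity, $\vert S_{-1/2}(y)\vert^2\leq U_{2/p}(y^*y)$ for all $y\in L^p$. Next,
$$
S_{-\frac12+it}(y)=k^{it}S_{-1/2}(h^{-it}yh^{it})k^{-it}
\quad\text{and}\quad
\vert h^{-it}yh^{it}\vert^2\leq h^{-it}\vert y\vert^2h^{it}.
$$
So (1) holds with $Q_t(a)=k^{it}U_{2/p}(h^{-it}ah^{it})k^{-it}$.

Taking $L^{p/2}$-norms in (1), we see that $\norm{S_s}\leq1$ if $\re s=-\frac12$. Since $S$ is positive, we have $S_s(y)^*=S_{-\bar s}(y^*)$. Hence $\norm{S_s}\leq1$ if $\re s=\frac12$ as well, and (2) follows from the three lines theorem.
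\end{proof}

\section{A one-sided maximal ergodic theorem}\label{5}

We can now prove the main result. It applies in particular to all completely positive contractions.

\begin{theorem}\label{5Main}
Let $2<p<\infty$. There is a constant $C_p$, depending only on $p$, with the following property. Let $T$ be a contraction on $L^p(M)$ which is $2$-positive or, more generally, the sum of a $2$-positive and a $2$-copositive operator. Then
$$
\bignorm{(A_n(T)x)_{n\geq1}}_c\leq C_p\norm{x}_p,\qquad x\in L^p(M).
$$
\end{theorem}

\begin{proof}
It suffices to bound the column norm of $(A_n(T)x)_{1\leq n\leq N}$ independently of $N$. On families of length $N$, the norm $\norm{\cdot}_c$ is equivalent to the product norm. By Proposition \ref{4Approx}, we may therefore replace $T$ by an operator $S(y)=c\,fT(eye)f$ having a Schur pair $(h,k)$. This operator inherits the positivity assumption made on $T$.

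Assume first that $S$ is $2$-positive. Let $t\in\Rdb$ and let $Q_t$ be given by Proposition \ref{4Twist}. By induction, $\vert S_{-1/2+it}^{\,j}(x)\vert^2\leq Q_t^j(\vert x\vert^2)$ for all $j\geq0$. The map $y\mapsto y^*y$ is convex, hence
$$
\bigl\vert A_n(S_{-1/2+it})x\bigr\vert^2\leq A_n(Q_t)(\vert x\vert^2),\qquad n\geq1.
$$
Applying Theorem \ref{2Ak} on $L^{p/2}$, we deduce that
\begin{equation}\label{5Bdry}
\bignorm{\bigl(A_n(S_{-1/2+it})x\bigr)_{n\geq1}}_c\leq K_{p/2}^{\frac12}\norm{x}_p.
\end{equation}

The line $\re s=-\frac12$ is on the boundary of $\Sigma$, where Proposition \ref{3Compare} gives no information. We get around this by averaging against a Gaussian. The function $s\mapsto e^{(s+\frac12)^2}A_n(S_s)x$ is entire, and decays rapidly at infinity in the strip $-\frac12\leq\re s\leq0$. By Cauchy's theorem,
$$
\int_\Rdb e^{-t^2}A_n(S_{-1/2+it})x\,dt=\int_\Rdb e^{(\frac12+it)^2}A_n(S_{it})x\,dt.
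$$
Likewise, $\int_\Rdb e^{(\frac12+it)^2}dt=\sqrt\pi$. Consequently,
\begin{align*}
\sqrt\pi\,A_n(S)x={}&\int_\Rdb e^{-t^2}A_n(S_{-1/2+it})x\,dt\\
&-\int_\Rdb e^{(\frac12+it)^2}\bigl(A_n(S_{it})x-A_n(S_0)x\bigr)\,dt.
\end{align*}
We estimate the first integral by (\ref{5Bdry}). We estimate the second one by Proposition \ref{3Compare}, which applies thanks to Proposition \ref{4Twist}, (2). This yields
$$
\bignorm{(A_n(S)x)_{1\leq n\leq N}}_c\leq\Bigl(K_{p/2}^{\frac12}+\frac{5B_p}{\sqrt\pi}\int_\Rdb e^{\frac14-t^2+\frac{\pi\vert t\vert}p}\,dt\Bigr)\norm{x}_p,
$$
and the constant depends only on $p$.

Assume now that $S=S'+S''$, where $S'$ is $2$-positive, $S''$ is $2$-copositive, and both are compressed by $e$ and $f$ in the same way as $S$. Let $\widehat M=M\oplus M^{\rm op}$, with the trace $\tau\oplus\tau$. The space $L^p(M^{\rm op})$ coincides with $L^p(M)$ as an ordered Banach space. A matrix $[b_{ij}]$ is positive over $M^{\rm op}$ if and only if $[b_{ji}]$ is positive over $M$. It follows that
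$$
\widehat S(a,b)=\bigl(S'a+S''b,\ S''a+S'b\bigr)
$$
defines a $2$-positive operator on $L^p(\widehat M)$. We have $\widehat S(a,a)=(Sa,Sa)$ and $\widehat S^*(g,g)=(S^*g,S^*g)$. Hence $\bigl((h,h),(k,k)\bigr)$ is a Schur pair for $\widehat S$, and the first case applies to $\widehat S$ and $(x,x)$. The first coordinate of a majorant gives the result for $S$ and $x$, with an extra factor $2^{\frac1p}$.
\end{proof}

For a contraction $T$ on $L^p$, the mean ergodic theorem gives $L^p=\ker(I-T)\oplus\overline{{\rm Ran}(I-T)}$. We let $P_T$ denote the associated projection onto $\ker(I-T)$. The passage from a column maximal inequality to almost uniform convergence is standard (see \cite{DJ,JX}), and we recall the argument.

\begin{corollary}\label{5AU}
Let $T$ be as in Theorem \ref{5Main}. For every $x\in L^p(M)$, the sequence $(A_n(T)x)_{n\geq1}$ converges almost uniformly to $P_Tx$.
\end{corollary}

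\begin{proof}
Let $y_n=A_n(T)x-P_Tx$. Given $\varepsilon>0$, write $x-P_Tx=(I-T)y+z$ with $\norm{z}_p\leq\varepsilon$. Then $y_n=\frac1n(y-T^ny)+A_n(T)z$. By Lemma \ref{2Block}, (1) and Theorem \ref{5Main},
$$
\norm{(y_n)_{n\geq N}}_c\leq2\norm{y}_p\Bigl(\sum_{n\geq N}n^{-p}\Bigr)^{\frac1p}+C_p\,\varepsilon.
$$
Hence $\norm{(y_n)_{n\geq N}}_c\to0$ as $N\to\infty$. We can thus find integers $N_j$ and $a_j\in (L^p)^+$ such that $\norm{a_j}_p\leq4^{-j}$ and $\vert y_n\vert^2\leq a_j^2$ for $n\geq N_j$. The spectral projection $e_j$ of $a_j$ for $[0,2^{-j}]$ satisfies $\tau(1-e_j)\leq2^{-jp}$, and $\norm{y_ne_j}_\infty\leq2^{-j}$ for $n\geq N_j$. It remains to take $e=\bigwedge_{j\geq J}e_j$, with $J$ large.
\end{proof}

\section{The case $p\geq3$ and the non-tracial case}\label{6}

In the previous section, $2$-positivity entered through Proposition \ref{4Twist}. We now show that it can be dropped when $p\geq3$. The idea is to compare an average $Z$ with the element $\widetilde Z$ defined by $\widetilde Z^{p-1}=R^*(Z^{p-1})$, for a suitable Abel mean $R$. Such expressions appear in the alternating procedure of Akcoglu and Sucheston \cite{AS}. We obtain a bound on $(p-1)$-th powers, and the following lemma converts it into a bound on squares.

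\begin{lemma}\label{6Tangent}
Let $p\geq3$ and let $v_1,\ldots,v_N\in M^+$. Assume that $v=\sum_mv_m$ has a support of finite trace, is invertible on this support, and satisfies $\norm{v}_{p/(p-2)}\leq1$. Then there exist $w_1,\ldots,w_N\in (L^p)^+$ with $\norm{\sum_mw_m}_p\leq1$ such that
$$
\sum_m\tau(v_my_m^2)\leq1+\sum_m\tau(w_my_m^{p-1}),\qquad y_1,\ldots,y_N\in (L^p)^+.
$$
\end{lemma}

\begin{proof}
If $p=3$, take $w_m=v_m$. Assume that $p>3$ and let $\theta=2/(p-1)<1$. Let $d\nu(\lambda)=\pi^{-1}\sin(\pi\theta)\lambda^{\theta-1}d\lambda$ on $(0,\infty)$. For $t>0$, we have
$$
\int\frac{t\,d\nu(\lambda)}{\lambda+t}=t^\theta,\qquad
\int\frac{\lambda\,d\nu(\lambda)}{(\lambda+t)^2}=\theta t^{\theta-1},\qquad
\int\frac{t^2\,d\nu(\lambda)}{(\lambda+t)^2}=(1-\theta)t^\theta.
$$
Set $a=v^{\frac{p-1}{p-2}}$ and
$$
w_m=\int\lambda(\lambda+a)^{-1}v_m(\lambda+a)^{-1}\,d\nu(\lambda).
$$
This integral converges in norm, in the corner defined by the support of $v$. We have $\sum_mw_m=\theta va^{\theta-1}=\theta v^{\frac1{p-2}}$, whose $L^p$-norm is at most $1$.

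Let $g\in (L^q)^+$ and $\lambda>0$, and let $z=\lambda(\lambda+a)^{-1}$ and $z_0=\lambda(\lambda+g)^{-1}$. Expanding the inequality $(z-z_0)(1+g/\lambda)(z-z_0)\geq0$, we obtain
$$
g(\lambda+g)^{-1}\leq\lambda(\lambda+a)^{-1}g(\lambda+a)^{-1}+a^2(\lambda+a)^{-2}.
$$
Take $g=y_m^{p-1}$, so that $g^\theta=y_m^2$. Pair this inequality with $v_m$, integrate with respect to $\nu$ and sum over $m$. We get
$$
\sum_m\tau(v_my_m^2)\leq\sum_m\tau(w_my_m^{p-1})+(1-\theta)\tau(va^\theta),
$$
and $\tau(va^\theta)=\tau(v^{\frac p{p-2}})\leq1$.
\end{proof}

\begin{theorem}\label{6Main}
Let $3\leq p<\infty$. There is a constant $C'_p$, depending only on $p$, such that for every positive contraction $T$ on $L^p(M)$ and every $x\in L^p(M)$,
$$
\bignorm{(A_n(T)x)_{n\geq1}}_c\leq C'_p\norm{x}_p.
$$
Moreover, $(A_n(T)x)_{n\geq1}$ converges almost uniformly to $P_Tx$.
\end{theorem}

\begin{proof}
The last assertion follows from the first one, as in Corollary \ref{5AU}. By linearity, we may assume that $x\geq0$ and $\norm{x}_p\leq1$. The Abel means $R_m$ of (\ref{3Abel}) are positive contractions, and the resolvent identity reads
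\begin{equation}\label{6Res}
R_{m-1}=2R_m-R_{m-1}R_m,\qquad m\geq1.
\end{equation}
By Corollary \ref{3AbelCor}, and since $\norm{R_0x}_p\leq1$, it suffices to bound $\norm{(R_mx)_{m\geq1}}_c$.

We use (\ref{2DualC}). Let $v_1,\ldots,v_N\geq0$ be such that $v=\sum_mv_m$ satisfies $\norm{v}_{p/(p-2)}\leq1$, and consider the seminorm
$$
\norm{(y_m)}_v=\Bigl(\sum_{m=1}^N\tau(v_my_m^*y_m)\Bigr)^{\frac12}.
$$
We need to bound $\norm{(R_mx)}_v$. Compressing the $v_m$ by the spectral projections of $v$ for the intervals $[1/n,n]$ and letting $n\to\infty$, we may assume that Lemma \ref{6Tangent} applies. Let $w_1,\ldots,w_N$ be given by that lemma. Fix $b\in\{1,2\}$ and set
$$
Z_m=Z_m^{(b)}=R_m\Bigl(x+b\sum_{i>m}w_i\Bigr),\qquad0\leq m\leq N.
$$
For $m\geq1$, define $\widetilde Z_m\in (L^p)^+$ by $\widetilde Z_m^{\,p-1}=R_{m-1}^*(Z_m^{p-1})$, and note that $\norm{\widetilde Z_m}_p\leq\norm{Z_m}_p$.

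By (\ref{6Res}), we have
$$
Z_{m-1}=Z_m+(Z_m-R_{m-1}Z_m)+bR_{m-1}w_m.
$$
Hence by (\ref{2Conv}) and (\ref{2Breg}),
\begin{align*}
\norm{Z_{m-1}}_p^p-\norm{Z_m}_p^p
&\geq p\norm{Z_m}_p^p-p\,\tau\bigl(Z_m\widetilde Z_m^{\,p-1}\bigr)+pb\,\tau\bigl(w_m\widetilde Z_m^{\,p-1}\bigr)\\
&\geq D(Z_m,\widetilde Z_m)+pb\,\tau\bigl(w_m\widetilde Z_m^{\,p-1}\bigr)\\
&\geq2^{1-p}\norm{Z_m-\widetilde Z_m}_p^p+\tau\bigl(w_m\widetilde Z_m^{\,p-1}\bigr).
\end{align*}
Summing over $m$ and using $\norm{Z_0}_p\leq3$, we obtain
$$
\sum_{m=1}^N\norm{Z_m-\widetilde Z_m}_p^p\leq6^p
\qquad\text{and}\qquad
\sum_{m=1}^N\tau\bigl(w_m\widetilde Z_m^{\,p-1}\bigr)\leq3^p.
$$
The first estimate and Lemma \ref{2Block}, (1) give $\norm{(Z_m-\widetilde Z_m)}_v\leq6$. The second one and Lemma \ref{6Tangent} give $\norm{(\widetilde Z_m)}_v\leq(1+3^p)^{\frac12}$. Finally, $R_mx=2Z_m^{(1)}-Z_m^{(2)}$, and therefore
$$
\norm{(R_mx)}_v\leq3\bigl(6+(1+3^p)^{\frac12}\bigr).\qedhere
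$$
\end{proof}

Since our constants do not depend on the algebra, the trace can be dispensed with. The column norm is defined on Haagerup $L^p$-spaces in the same way, and (\ref{2Dual}) remains valid there with the Haagerup functional ${\rm Tr}$ in place of $\tau$; see \cite{Ju} and \cite[Section 7]{JX}.

\begin{corollary}\label{6Haag}
The maximal inequalities of Theorems \ref{5Main} and \ref{6Main} hold, with the same constants, on the Haagerup space $L^p(M)$ of any $\sigma$-finite von Neumann algebra $M$.
\end{corollary}

\begin{proof}
We use Haagerup's reduction theorem \cite[Theorems 2.1 and 3.1]{HJX}. It provides a von Neumann algebra $\mathcal R\supset M$, an increasing sequence of finite subalgebras $\mathcal R_j\subset\mathcal R$, and conditional expectations $E$ and $E_j$ onto $M$ and $\mathcal R_j$, all preserving a fixed normal faithful state. They induce completely positive contractive projections from $L^p(\mathcal R)$ onto $L^p(M)$ and $L^p(\mathcal R_j)$, and $E_j\to I$ strongly on $L^p(\mathcal R)$. The spaces $L^r(\mathcal R_j)$ identify with tracial $L^r$-spaces, compatibly with products, order and norms.

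The restriction $T_j$ of $E_jTE$ to $L^p(\mathcal R_j)$ is a contraction with the same positivity property as $T$. For $x\in L^p(M)$ and $n\geq1$, we have $A_n(T_j)E_jx\to A_n(T)x$ as $j\to\infty$. Let $C$ be the constant of the relevant theorem. Applied to $T_j$, that theorem gives
$$
\sum_n{\rm Tr}\bigl(v_n\vert A_n(T_j)E_jx\vert^2\bigr)\leq C^2\norm{x}_p^2\,\Bignorm{\sum_nv_n}_{\frac p{p-2}}
$$
for every finite family of positive $v_n\in L^{\frac p{p-2}}(M)\subset L^{\frac p{p-2}}(\mathcal R)$. Let $j\to\infty$ and apply (\ref{2DualC}).
\end{proof}

\begin{remark}
Let $\varphi$ be a normal faithful state on $M$ and let $\Theta\colon M\to M$ be a positive contraction with $\varphi\circ\Theta\leq\varphi$. By \cite[Theorem 5.1]{HJX}, $\Theta$ induces a positive contraction on each $L^p(M)$, which is $2$-positive if $\Theta$ is. Corollary \ref{6Haag} therefore gives the column maximal inequality for $p\geq3$, and for all $p>2$ if $\Theta$ is $2$-positive. In contrast with \cite[Section 7]{JX}, $\Theta$ need not commute with the modular group of $\varphi$.
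\end{remark}

Two questions remain. We do not know whether Theorem \ref{6Main} holds for all positive contractions when $2<p<3$. Nor do we know whether almost uniform convergence holds for all completely positive contractions when $p=2$.

\end{document}
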